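# A Short Proof that Token Exchange Has Robust and Nearly Efficient Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract** Members of an online community can be induced to serve one another if service is paid for with intrinsically worthless tokens. Xu, van der Schaar and Zame showed that such a system has robust equilibria, with no cap on token holdings, and that these equilibria approach full efficiency as agents become patient or service becomes valuable. The hard step is to show that the parameter intervals supporting successive thresholds overlap and are not nested. This paper gives a short, self-contained proof. The endpoints of all the intervals are values of one family of polynomials, and their order can be read from the coefficients. The argument also identifies exactly when one of these protocols is a robust equilibrium.

**Keywords** token exchange, fiat money, threshold strategies, Morgan-Voyce polynomials

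**JEL Classification** C73, D02, E49

## 1 Introduction

An agent who uploads a file or forwards a packet for a stranger bears a cost and receives nothing in return. Tokens are a natural remedy: the agent is paid one token, which he can later spend on service for himself. A designer must decide how many tokens to issue and how many to advise each agent to accumulate. Since holdings cannot be monitored, the advice must be self-enforcing in two directions. Agents must want to work until they reach the recommended threshold, and they must want to stop when they get there.

Xu, van der Schaar & Zame (2011), henceforth XSZ, show that both requirements can be met.[^1] They study the protocols $\Pi_K$ with threshold $K$ and $K/2$ tokens per capita. Each is an equilibrium on an interval of discount factors and on an interval of benefit/cost ratios. Their main theorem (Theorem 7) says that successive intervals overlap without being nested, and move off to the end of the parameter range. Existence of robust equilibria and asymptotic efficiency (their Theorem 9) follow.

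The proof in XSZ treats the marginal values of tokens as the unknown solution of a tridiagonal system. It first establishes their sign, their shape and their monotonicity in the discount factor. It then compares systems of different sizes in three separate arguments by contradiction. The proof given here replaces this with two observations.

- The solution of the agent's problem can be written down. A single increasing sequence $P_n$, which does not depend on the benefit/cost ratio $r$, gives all the marginal values. Threshold $K$ is optimal exactly when $P_K\le r\le P_{K+1}$.
- For the protocols $\Pi_K$, these endpoints are values of polynomials $F_n(z)$ whose coefficients visibly increase with $n$. The required inequalities between endpoints then fit on one line.

We obtain Theorems 6, 7, 9 and 10 of XSZ without using any result from that paper. We also find the exact parameter region covered by the protocols $\Pi_K$, and prove that at most two of them are equilibria at once, as announced in the introduction of XSZ.

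Section 2 sets out the model and solves the agent's problem. Section 3 states the main theorem, Section 4 treats efficiency, and Section 5 locates the equilibrium thresholds. Section 6 concludes. All proofs are in the Appendix.

[^1]: The journal version is van der Schaar, Xu & Zame (2013). Theorem numbers and comparisons here refer to the arXiv version.

**Other Literature**

The model, the protocols $\Pi_K$, the use of a three-term recursion for marginal values, and the plan of fixing a protocol and solving for the parameters all come from XSZ. Random-matching models of money in which agents choose to stop accumulating were studied earlier by Zhou (1999) and Berentsen (2000). The geometric form of the invariant distribution is also known; see Berentsen (2002) and Friedman, Halpern & Kash (2006).

The closest precedent for the first observation is in the literature on scrip systems. Kash, Friedman & Halpern (2012, 2015) characterize the optimal threshold by comparing the cost of service with the benefit discounted to the time at which the agent runs out of money. Our $1/P_K$ is that expected discount factor, so the criterion in Theorem 1 is in substance theirs. We prove it by direct verification. Those authors obtain approximate equilibria of finite populations from a fixed point theorem, whereas the question here is which of the particular protocols $\Pi_K$ are exact equilibria.

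The polynomials that arise for $\Pi_K$ are those of Morgan-Voyce (1959), and their binomial expansion is classical (Swamy 1966). The contribution of this paper is the explicit verification, together with the rescaling of these polynomials that orders the intervals.

## 2 Model

There is a continuum of agents of mass 1, with a common discount factor $\beta\in(0,1)$. In each period an agent is a client with probability $\rho\le 1/2$, a server with probability $\rho$, and otherwise unmatched. Clients and servers are paired at random. We measure utility so that service costs the server $1$ and is worth $r>1$ to the client. The rate $\rho>0$ is fixed throughout, and we write

$$s=\frac{1-\beta}{\rho\beta}.$$

### 2.1 Tokens and Strategies

An agent may hold any non-negative integer number of tokens. Trade occurs when a client who has a token requests service and the server agrees; one token then passes to the server. A *strategy* specifies, after each private history, whether to request and whether to serve. It is *Markov* if it depends only on the current holding. The *threshold strategy* $\sigma_K$ requests whenever possible, and serves exactly when the holding is less than $K$.[^2]

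[^2]: Display (1) of XSZ has a weak inequality, but their proofs and their efficiency formula use the convention adopted here.

### 2.2 Values and Optimal Strategies

In a steady state, let $\mu<1$ be the fraction of agents who do not buy and $\nu<1$ the fraction who do not serve. In each period an agent has the opportunity to buy with probability $p=\rho(1-\nu)$, and to sell with probability $q=\rho(1-\mu)$. A strategy is *optimal* if, from every initial holding, it maximizes expected discounted utility among all strategies. The Bellman equation for the value $V_k$ of holding $k\ge0$ tokens is

$$(1-\beta)V_k=p\max\{r-\beta(V_k-V_{k-1}),0\}+q\max\{\beta(V_{k+1}-V_k)-1,0\},\tag{1}$$

where the first term on the right is omitted when $k=0$. The two maxima represent the decisions to request and to serve. We use the standard verification principle (Blackwell 1965).

**Proposition 1** *A bounded solution of (1) is the value function. A Markov strategy is optimal if and only if its choices attain the maxima in (1) at every holding.*

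Put

$$x=\frac{s}{1-\nu},\qquad \lambda=\frac{1-\mu}{1-\nu},$$

and define

$$P_0=1,\qquad P_1=1+x,\qquad P_{n+1}=(1+x)P_n+\lambda(P_n-P_{n-1})\quad(n\ge1).\tag{2}$$

By induction $P_{n+1}\ge(1+x)P_n$, so the sequence is strictly increasing and $P_n\ge(1+x)^n$.

**Theorem 1** *A client who has a token strictly prefers to request service. The gain from serving, for a server who holds $k$ tokens, has the same sign as $r-P_{k+1}$. Consequently $\sigma_K$ is optimal if and only if*

$$P_K\le r\le P_{K+1}.$$

### 2.3 Protocols and Invariant Distributions

A *protocol* $\Pi=(\alpha,\sigma_K)$ consists of a per capita token supply $\alpha$ and a recommended threshold strategy. We assume $0<\alpha<K$, since otherwise there is no trade in a steady state. We write $\Pi_K=(K/2,\sigma_K)$ for $K\ge1$.

A distribution $\eta$ of holdings with mean $\alpha$ determines $\mu=\eta(0)$ and $\nu=\sum_{k\ge K}\eta(k)$. It is *invariant* if it is unchanged when everyone follows $\sigma_K$.

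**Proposition 2** *Each protocol has exactly one invariant distribution, and for it $\mu,\nu<1$. For $\Pi_K$ this distribution is uniform on $\{0,\dots,K\}$, so $\mu=\nu=1/(K+1)$.*

Note that $\mu$ and $\nu$ depend on the protocol but not on $r$ or $\beta$.

### 2.4 Definition of Equilibrium and Robust Equilibrium

The protocol $\Pi=(\alpha,\sigma_K)$ is an *equilibrium* at $(r,\beta)$ if $\sigma_K$ is optimal given the $\mu,\nu$ of its invariant distribution. It is a *robust equilibrium* if it is an equilibrium at all parameter pairs in some neighborhood of $(r,\beta)$.

## 3 Equilibrium and Robust Equilibrium

Given $\Pi=(\alpha,\sigma_K)$, compute (2) from its invariant distribution and set

$$r_L(\Pi)=P_K,\qquad r_H(\Pi)=P_{K+1}.$$

These are functions of $\beta$. The next result is Theorem 6 of XSZ, with the endpoints identified.

**Theorem 2** *The functions $r_L(\Pi)<r_H(\Pi)$ are continuous, strictly decreasing bijections from $(0,1)$ to $(1,\infty)$. Their inverses $\beta_L(\Pi)<\beta_H(\Pi)$ are continuous functions of $r$, and*

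$$\Pi\text{ is an equilibrium}\iff r\in[r_L(\Pi),r_H(\Pi)]\iff\beta\in[\beta_L(\Pi),\beta_H(\Pi)].$$

*The same equivalences hold for robust equilibrium, with open intervals in place of closed ones.*

We come now to the main theorem. It contains Theorem 7 of XSZ. The additions are the separation of the intervals for $K$ and $K+2$, and the values of $\beta^*$ and $r^*$.

**Theorem 3**

*(i) Fix $r>1$. For every $K\ge1$,*

$$\beta_L(\Pi_K)<\beta_L(\Pi_{K+1})<\beta_H(\Pi_K)<\beta_L(\Pi_{K+2})<\beta_H(\Pi_{K+1}),$$

*and $\beta_L(\Pi_K)\to1$ as $K\to\infty$. Some $\Pi_K$ is a robust equilibrium if and only if*

$$\beta>\beta^*=\frac{2}{2+\rho(r-1)}.$$

*(ii) Fix $\beta\in(0,1)$. For every $K\ge1$,*

$$r_L(\Pi_K)<r_L(\Pi_{K+1})<r_H(\Pi_K)<r_L(\Pi_{K+2})<r_H(\Pi_{K+1}),$$

*and $r_L(\Pi_K)\to\infty$ as $K\to\infty$. Some $\Pi_K$ is a robust equilibrium if and only if*

$$r>r^*=1+\frac{2(1-\beta)}{\rho\beta}.$$

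*In particular, at any $(r,\beta)$ at most two of the protocols $\Pi_K$ are equilibria, and if there are two their thresholds are adjacent.*

For example, when $\rho=1/2$ and $\beta=4/5$, the $r$-intervals of $\Pi_1,\Pi_2,\Pi_3$ are $[2,5]$, $[3.81,8.73]$ and $[7.52,16.60]$, to two decimal places.

## 4 Efficiency

The *efficiency* of a protocol is the fraction of matches in which trade occurs, $\mathrm{Eff}(\Pi)=(1-\mu)(1-\nu)$. By Proposition 2,

$$\mathrm{Eff}(\Pi_K)=\left(\frac{K}{K+1}\right)^2.$$

High efficiency therefore comes from high thresholds, and Theorem 3 says when these can be sustained. This gives Theorem 9 of XSZ.

**Theorem 4** *Let $r\to\infty$ with $\beta$ fixed, or let $\beta\to1$ with $r$ fixed. In either case, some $\Pi_K$ is eventually always a robust equilibrium, and*

$$\max\{\mathrm{Eff}(\Pi_K):\Pi_K\text{ is a robust equilibrium at }(r,\beta)\}\longrightarrow1.$$

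## 5 Choosing the Right Protocol

When $r>r^*$, the most efficient robust equilibrium among the protocols $\Pi_K$ is given by the largest $K$ with $r_L(\Pi_K)<r$. The following bounds locate it.

**Theorem 5** *If $\Pi_K$ is an equilibrium at $(r,\beta)$, then*

*(i)* $\displaystyle \frac{\log(1+r)}{\log(2+2s)}-1\le K\le\frac{\log r}{\log(1+s)}$;

*(ii)* $\displaystyle K\ge\frac{\operatorname{arccosh}r}{\sqrt s}-3$.

Part (i) contains Theorem 10 of XSZ. Their upper bound has $2r$ in place of $r$, and their lower bound $K^L$ is the positive part of the left side of (i). Since $K^L>0$ exactly when $r>r^*$, Theorem 3 then supplies a robust equilibrium with efficiency at least $(K^L/(K^L+1))^2$.

The bound $K^L$ stays finite as $\beta\to1$, while the bound in (ii) does not. For fixed $r$, part (ii) shows that the efficiency loss in Theorem 4 is $O(\sqrt{1-\beta})$.

## 6 Conclusion

The existence of robust and nearly efficient token protocols rests on one explicit solution of the Bellman equation and one comparison of polynomial coefficients. As in XSZ, the analysis concerns steady states and does not address convergence to them.

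The explicit endpoints also bear on two guesses in XSZ, that the lengths of the $r$-intervals and of the $\beta$-intervals shrink monotonically in $K$. Neither holds as stated. By (2), the $r$-interval of $\Pi_K$ has length at least $xP_K\ge s(1+s)^K$, which tends to infinity. For the $\beta$-intervals, note that $r_L(\Pi_K)$ and $r_H(\Pi_K)$ are polynomials in $s$ of degrees $K$ and $K+1$, and that $\beta=1/(1+\rho s)$. As $r\to\infty$, the $\beta$-interval of $\Pi_K$ therefore has length of exact order $r^{-1/(K+1)}$. For large $r$, the interval of $\Pi_2$ is thus longer than that of $\Pi_1$. We have not determined whether the $\beta$-intervals shrink monotonically from some threshold on.

## Appendix: Proofs

**Proof of Proposition 1** Let $V$ be a bounded solution of (1). For any strategy, let $k_t$ be the holding and $u_t$ the payoff in period $t$, and put

$$D_t=V_{k_t}-E[u_t+\beta V_{k_{t+1}}\mid\text{history before period }t].$$

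By (1), $D_t\ge0$. Since $p,q>0$, equality holds exactly when the choices for period $t$ attain the maxima. Because $V$ is bounded, telescoping gives

$$V_{k_0}-E\sum_{t\ge0}\beta^tu_t=E\sum_{t\ge0}\beta^tD_t.$$

So no strategy earns more than $V_{k_0}$, and a strategy that always attains the maxima earns exactly $V_{k_0}$. A Markov strategy that fails to attain them at holding $k$ has $D_0>0$ when started from $k$, and so is not optimal. ∎

**Proof of Theorem 1** Extend the sequence to $n<0$ by $P_n=(1+x)^n$, and interpolate linearly between consecutive integers. This gives a continuous, strictly increasing function $P:\mathbb R\to(0,\infty)$ with $P(0)=1$ and $P(y)\to\infty$ as $y\to\infty$. Let $G(y)=\max\{P(y)-1,0\}$. Then for all real $y$,

$$P(y+1)=(1+x)P(y)+\lambda\,[G(y)-G(y-1)].\tag{3}$$

Indeed, at integers $y\ge1$ this is (2). At integers $y\le0$ the bracket vanishes and $P$ is geometric. Both sides are affine between consecutive integers, so (3) holds everywhere.

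Choose $\kappa>0$ with $P(\kappa)=r$, and define, for $k\ge0$,

$$(1-\beta)V_k=p\,[r-P(\kappa-k)]+q\,G(\kappa-k-1).\tag{4}$$

This sequence is bounded. Subtract consecutive instances of (4), and use $q=\lambda p$ and (3) at $y=\kappa-k-1$:

$$(1-\beta)(V_{k+1}-V_k)=p\,[P(y+1)-P(y)]-\lambda p\,[G(y)-G(y-1)]=p\,x\,P(y).$$

Since $px=(1-\beta)/\beta$, this says

$$\beta(V_{k+1}-V_k)=P(\kappa-k-1).$$

The gain from buying at a holding $k\ge1$ is therefore $r-P(\kappa-k)$. This is strictly positive, and the same expression vanishes at $k=0$. The gain from serving at $k$ is $P(\kappa-k-1)-1$, whose positive part is $G(\kappa-k-1)$. Hence (4) is exactly the Bellman equation (1), and $V$ is the value function by Proposition 1.

The gain from serving has the sign of $\kappa-(k+1)$, which is the sign of $r-P_{k+1}$. By Proposition 1, $\sigma_K$ is optimal if and only if $r\ge P_{k+1}$ for all $k<K$ and $r\le P_{k+1}$ for all $k\ge K$. This is the condition $P_K\le r\le P_{K+1}$. ∎

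**Proof of Proposition 2** Holdings change by at most one per period. So $\eta$ is invariant exactly when the flows between each pair of neighboring holdings balance:

$$(1-\nu)\,\eta(k+1)=\begin{cases}(1-\mu)\,\eta(k)&\text{if }k<K,\\0&\text{if }k\ge K.\end{cases}\tag{5}$$

A mean in $(0,K)$ forces $\mu,\nu<1$. Hence an invariant $\eta$ is supported on $\{0,\dots,K\}$ and is proportional there to $\lambda^k$ for some $\lambda>0$. Conversely, every such distribution satisfies $1-\eta(0)=\lambda(1-\eta(K))$, and hence (5).

The mean of this distribution increases continuously and strictly from $0$ to $K$ as $\lambda$ runs over $(0,\infty)$, because its derivative with respect to $\log\lambda$ is the variance. Thus exactly one $\lambda$ gives mean $\alpha$. For $\alpha=K/2$ it is $\lambda=1$. ∎

**Proof of Theorem 2** Write (2) as $P_{n+1}-P_n=xP_n+\lambda(P_n-P_{n-1})$. By induction, $P_n$ and $P_n-P_{n-1}$ are polynomials in $x$ with non-negative coefficients, and $P_n$ has degree $n$ and constant term 1. For a fixed protocol $\lambda$ is constant, and $x$ is a continuous decreasing bijection from $\beta\in(0,1)$ onto $(0,\infty)$. This proves the assertion about $r_L$ and $r_H$, and their inverses are then continuous too.

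For strictly decreasing bijections $f,g:(0,1)\to(1,\infty)$ we have

$$f<g\text{ everywhere}\ \Longrightarrow\ f^{-1}<g^{-1}\text{ everywhere},\tag{6}$$

because $g(f^{-1}(r))>r=g(g^{-1}(r))$. In particular $\beta_L<\beta_H$.

By Theorem 1, $\Pi$ is an equilibrium exactly when $r_L\le r\le r_H$, which is equivalent to $\beta_L\le\beta\le\beta_H$. The same equivalence holds with strict inequalities. Strict inequalities persist under small changes in $(r,\beta)$. If instead $r$ is an endpoint, an arbitrarily small change in $r$ destroys the equilibrium. This gives the statement about robustness. ∎

The proof of the main theorem needs one more fact.

**Lemma 1** *For $n\ge1$ and $z>0$, let $F_n(z)$ be the value of $P_n$ when $\lambda=1$ and $x=z/n$. Then*

$$F_n(z)=\sum_{j=0}^{n}\frac{z^j}{(2j)!}\prod_{i=1}^{j}\left(n+1-\frac{i(i-1)}{n}\right).\tag{7}$$

*In particular, $F_n(z)$ is strictly increasing in $z$ and in $n$.*

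**Proof** When $\lambda=1$, recursion (2) reads $P_{n+1}-2P_n+P_{n-1}=xP_n$. Its solution is

$$P_n=\sum_{j=0}^n\binom{n+j}{2j}x^j.$$

Indeed, this is correct for $n=0,1$, and two applications of Pascal's rule give, for $j\ge1$,

$$\binom{n+1+j}{2j}-2\binom{n+j}{2j}+\binom{n-1+j}{2j}=\binom{n+j-1}{2j-2}.$$

Pairing factors from the middle outwards,

$$(2j)!\binom{n+j}{2j}=\prod_{i=1}^j(n+i)(n+1-i)=\prod_{i=1}^j\bigl(n(n+1)-i(i-1)\bigr).$$

Setting $x=z/n$ gives (7). Every factor in (7) is positive and increases with $n$, and raising $n$ also adds a positive term. ∎

**Proof of Theorem 3** Write $L_K=r_L(\Pi_K)$ and $H_K=r_H(\Pi_K)$. By Proposition 2, the protocol $\Pi_K$ has $\lambda=1$ and $x=s(K+1)/K$. Hence

$$L_K=F_K\bigl((K+1)s\bigr),\qquad H_K=F_{K+1}\bigl((K+2+\tfrac1K)s\bigr).$$

Since $0<1/K\le1$, Lemma 1 gives

$$\underbrace{F_K\bigl((K+1)s\bigr)}_{L_K}<\underbrace{F_{K+1}\bigl((K+2)s\bigr)}_{L_{K+1}}<\underbrace{F_{K+1}\bigl((K+2+\tfrac1K)s\bigr)}_{H_K}<\underbrace{F_{K+2}\bigl((K+3)s\bigr)}_{L_{K+2}}.$$

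The middle inequality, with $K+1$ in place of $K$, is $L_{K+2}<H_{K+1}$. This proves the chain in (ii). Moreover $L_K\ge(1+s)^K\to\infty$.

If $r>L_1=1+2s=r^*$, take the largest $K$ with $L_K<r$. Then $L_K<r\le L_{K+1}<H_K$, so $\Pi_K$ is a robust equilibrium by Theorem 2. If $r\le L_1$, then $r$ lies in none of the intervals $(L_K,H_K)$. This proves (ii).

The chain in (ii) holds for every $\beta$, so (6) turns it into the chain in (i). For any $\beta<1$ we have $L_K>r$, that is $\beta_L(\Pi_K)>\beta$, for all large $K$. Hence $\beta_L(\Pi_K)\to1$. The inequality $r>r^*$ rearranges to $\beta>\beta^*$. This proves (i).

The last assertion follows because $H_K<L_{K'}$ whenever $K'\ge K+2$. ∎

**Proof of Theorem 4** Fix $N\ge1$. In either limit we eventually have $r>H_N$: for fixed $\beta$ this is immediate, and for fixed $r$ it holds once $\beta>\beta_H(\Pi_N)$. Since $H_N>L_1$, Theorem 3 then gives a robust equilibrium $\Pi_K$. It satisfies $H_K>r>H_N$, so $K>N$ and $\mathrm{Eff}(\Pi_K)>(N/(N+1))^2$. As $N$ is arbitrary, the result follows. ∎

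**Proof of Theorem 5** For $\Pi_K$ we have $\lambda=1$, $s<x\le2s$ and $P_K\le r\le P_{K+1}$. The upper bound in (i) follows from $P_K\ge(1+s)^K$. Next, $1+P_1=2+x$, and $1+P_{n+1}\le(2+x)P_n$ for $n\ge1$ because $P_{n-1}\ge1$. By induction $1+P_n\le(2+x)^n$ for $n\ge1$. Hence $1+r\le(2+2s)^{K+1}$, which is the lower bound in (i).

For (ii), each factor in the product in (7) is at most $n+1$, so $F_n(z)\le\cosh\sqrt{(n+1)z}$. Therefore

$$r\le H_K\le\cosh\sqrt{(K+2)(K+2+\tfrac1K)s}\le\cosh\bigl((K+3)\sqrt s\bigr).\qquad∎$$
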